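\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Exact Incentives and Uniform Mean Field Limits\\ in Realtime D2D Streaming Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study live streaming to wireless devices that are regrouped at random into $J$ clusters in every frame and share coded chunks by device-to-device (D2D) broadcast. Li et al.\ proposed a greedy allocation and transfers for the mean field version of this system. They proved that a mean field equilibrium (MFE) exists, and left open its relation to the finite system over long times. We show that, for every $J$, the greedy allocation is exactly optimal among all policies, and that anonymous, memoryless, non-negative transfers implement it in ex post equilibrium. The MFE is unique. The finite system follows the mean field dynamics uniformly in time, with error $O(J^{-1/2})$ for the empirical distribution and $O(1/J)$ for the law of an agent. Both orders are optimal, and below capacity the constants do not depend on the churn rate. We also give transfers, computed within one cluster, that are truthful in the limit, and show that such transfers cannot in general be ex post truthful for finite $J$.
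\end{abstract}

\section{Introduction}

Devices that play the same live stream can save cellular bandwidth by pooling what they receive. In the architecture of \cite{AbeSam13}, each device obtains a few coded chunks of every block over a base-station-to-device (B2D) link, and nearby devices then broadcast chunks to one another before the playout deadline. Broadcast time is scarce, so a device may have to give up its own block for others to decode theirs. Who should do so depends on how many blocks each device has already missed, which is private information.

Li, Bhattacharyya, Paul, Shakkottai and Subramanian \cite{Li16} modeled this as a mechanism design problem with many small clusters, mobility and churn. They analyzed the limit of infinitely many clusters, in which each agent meets opponents drawn independently from a fixed distribution. A real network has finitely many devices and runs for a long time. \emph{Do efficiency and truth-telling hold in that network, and does its equilibrium remain close to the mean field one?} We answer both questions.

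\subsection*{Related Work}

The closest work is \cite{Li16}, whose arXiv numbering we use. Its Theorem~7 gives the existence of an MFE, for a positive churn rate and a discrete set of deficits. Its Section~VII defers the passage to the limit over long times to future work. The greedy allocation is justified there by treating the future states of a cluster as exogenous. That paper also states truthfulness (Theorem~2) and uniqueness (Theorem~14), but we do not rely on either argument. The first evaluates the net cost of a misreport at the reported state, although the cost is incurred at the true state. The second takes an agent's deficit update to be independent of the opponents' distribution, although the allocation compares their deficits. We use different transfers and prove uniqueness afresh.

Largest-deficit-first rules are known to be feasibility optimal under suitable conditions \cite{DuVec16}. Longest-queue-first rules are optimal in symmetric queues with random connectivity, by pathwise interchange arguments \cite{TasEph93,AlZ11}. Churn obstructs such arguments, since one of two interchanged agents may leave. We instead propagate inequalities for value functions, a technique surveyed in \cite{Koo07}.

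\subsubsection*{Finite and Mean Field Equilibria}

Our finite transfers apply the marginal contribution principle of dynamic VCG mechanisms \cite{ParSin03,BerVal10}, whose relevance is noted in \cite{Li16}. That theory takes the efficient policy as given. The new point here is that the efficient policy is the local greedy rule. Mean field equilibria of repeated auctions are studied in \cite{IyeJoh14}, and large-population dynamic VCG mechanisms in \cite{ZhaVas20}. Our impossibility proof begins with the envelope argument of \cite{Hol79}.

Gast, Latella and Massink \cite{Gas18} obtain a steady-state bias of order one over the population size in synchronous models. They assume finitely many states, conditionally independent transitions and an exponentially stable attractor. The first two assumptions fail here, and the third has to be proved. We exploit the fact that the tail function evolves by a monotone difference scheme \cite{CraMaj80}. An analogous link to conservation laws underlies the theory of rank-based diffusions \cite{JouRey13,BenJou19}.

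\subsection*{Organization and Main Results}

Section~\ref{sec:model} gives the model. In Section~\ref{sec:design} we prove that the greedy rule minimizes the expected total cost in every frame, for every $J$ and every convex increasing cost (Theorem~\ref{thm:opt}). We then define two transfer rules. Section~\ref{sec:prop} shows that the first, which uses the histogram of deficits, is exactly truthful for every $J$ (Theorem~\ref{thm:finite}). The second uses only the agent's cluster and is truthful in the mean field (Theorem~\ref{thm:local}). In general no rule is both cluster-local and ex post truthful for finite $J$ (Theorem~\ref{thm:imp}).

Sections~\ref{sec:mfe}--\ref{sec:exist} show that the MFE is unique and attracts the mean field dynamics geometrically. Without churn, it exists exactly when the load is below capacity (Theorem~\ref{thm:mfe}). Section~\ref{sec:limit} proves that the finite equilibrium converges to the mean field dynamics uniformly in time, at the optimal rates (Theorem~\ref{thm:limit}). This settles the question deferred in \cite{Li16}. We conclude in Section~\ref{sec:concl}.

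\section{Content Streaming Model}\label{sec:model}

We use the model of \cite{Li16}, but allow arbitrary real deficits. There are $n=JM$ agents, with $M\ge2$. In every frame they are partitioned uniformly at random into $J$ clusters of size $M$. The other members of an agent's cluster are its \emph{mates}. Decoding a block requires $N$ chunks, and a frame has $T$ slots.

\textit{B2D Interface:} Agent $i$ receives $e_i\in\{0,\dots,T\}$ chunks. These numbers are i.i.d.\ over agents and frames, with law $\zeta$.

\textit{D2D Interface:} An allocation has agent $i$ broadcast $a_i\in\{0,\dots,e_i\}$ chunks, with at most $T$ broadcasts per cluster. We set $\chi_i=1$ if $e_i$ plus the number of chunks broadcast by its mates is at least $N$, and $\chi_i=0$ otherwise. Agents with $\chi_i=1$ are \emph{served}.

\textit{Quality of Experience:} Agent $i$ begins frame $k$ with deficit $d_i[k]\ge0$ and incurs the cost $c(d_i[k])$. The function $c$ is convex and nondecreasing, with $c(0)=0$. Its right derivative $c'$ is extended by zero to $(-\infty,0)$. For a target delivery ratio $\eta\in(0,1]$, the \emph{outcome} of the frame is the vector $y$ with
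\[
y_i=(d_i[k]+\eta-\chi_i)^+ .
\]

\textit{Churn:} Independently, each agent stays with probability $\delta$, and then $d_i[k+1]=y_i$. Otherwise it is replaced by a newcomer whose deficit has law $\Psi$. We write $QF(y)$ for the mean of a function $F$ after this regeneration. Whenever costs are discussed, we assume that $c(x)=O(x^q)$ and that $\Psi$ has a finite $q$th moment, for some $q\ge1$. Whenever incentives are discussed, we assume $0<\delta<1$.

\textit{Transfers:} Agents report $(d_i,e_i)$, are assigned transmissions, and receive a transfer $p_i$. A monitor counts the innovative chunks actually sent. An agent may misreport, and may send fewer chunks than assigned. It minimizes the expected sum of $c(d_i)-p_i$ over its lifetime. \emph{Truth-telling} means reporting correctly and transmitting as assigned.

\section{Mean Field Model and Mechanism Design}\label{sec:design}

In the mean field model with belief $\rho$, an agent's mates are drawn afresh in each frame, with i.i.d.\ states of law $\rho\times\zeta$. The finite and mean field mechanisms share one allocation rule.

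\subsection*{Allocation Scheme}

In a given cluster, let $|e|=\sum_i e_i$, and call the members of $\cS=\{i:e_i\ge N-T\}$ \emph{eligible}. Put
\[
m=\begin{cases}|\cS|\,1_{\{|e|\ge N\}},&T\ge N,\\
\min\big\{|\cS|,\ \lfloor(|e|-T)^+/(N-T)\rfloor\big\},&T<N.\end{cases}
\]

\begin{lemma}\label{lem:feas}
Some allocation serves all members of a set $\cD$ if and only if $\cD\subset\cS$ and $|\cD|\le m$.
\end{lemma}
\begin{IEEEproof}
If $T\ge N$, nobody can decode when $|e|<N$, and otherwise any $N$ broadcasts serve everybody. Suppose $r=N-T>0$. If $X\le T$ broadcasts serve $\cD\ne\emptyset$, then $e_i-a_i\ge N-X\ge r$ for $i\in\cD$. Hence $\cD\subset\cS$ and $|e|-X\ge|\cD|(N-X)$. This gives $|e|-N\ge(|\cD|-1)r$, that is, $|e|-T\ge|\cD|r$. Conversely, under these conditions each member of $\cD$ can hold back $r$ chunks while the remaining chunks fill all $T$ slots. Each member then has at least $r+T=N$ chunks.
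\end{IEEEproof}

The \emph{greedy rule} serves the $m$ eligible agents with the largest deficits in each cluster, breaking ties uniformly at random. This is the outcome of Algorithm~1 of \cite{Li16}.

The mean number served among the $j$ highest-ranked members of a cluster is
\[
R(j)=\E\min\{m,|\cS\cap\{1,\dots,j\}|\}.
\]
The set function $A\mapsto\min\{m,|\cS\cap A|\}$ is submodular and the $e_i$ are exchangeable. Hence $R$ is concave, with $R(0)=0$ and increments in $[0,1]$. Define
\[
S(v)=\frac1M\,\E R(\mathrm{Bin}(M,v)),\qquad \mu=S(1)=\frac{\E m}{M}.
\]
We call $\mu$ the \emph{capacity}. Since $S'(v)=\E[R(B+1)-R(B)]$ with $B\sim\mathrm{Bin}(M-1,v)$, we have
\begin{equation}\label{eq:S}
R(j)\ge\mu j,\qquad \mu(1-v)^{M-1}\le S'(v)\le1,\qquad -(M-1)\le S''(v)\le0 .
\end{equation}

Let $C(d)=\sum_i c(d_i)$, and let $V_k(d)=\E[C(d[k])\mid d[0]=d]$ under the greedy rule. A \emph{policy} may be randomized, and may use the entire past and the current states of all clusters.

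\begin{theorem}\label{thm:opt}
Let $J\ge1$, $\delta\in[0,1]$ and $k\ge0$.
\begin{enumerate}
\item For all deficits, partitions and B2D receipts, the greedy outcome minimizes $QV_k(y)$ over the feasible outcomes $y$.
\item Under every policy, $\E\,C(d[k])\ge V_k(d[0])$.
\item $V_k$ is symmetric. Raising one coordinate from $x$ to $x'$ changes $V_k$ by an amount between $0$ and $\delta^k[c(x'+k\eta)-c(x+k\eta)]$.
\end{enumerate}
\end{theorem}

We first treat integer states. For a symmetric function $F$ on $\Z^n$, write $D(x;A)=F(x+1,A)-F(x,A)$. Let $\cV$ be the class of such $F$ satisfying:
\begin{itemize}
\item[(a)] $D$ is non-negative and nondecreasing in $x$;
\item[(b)] $D$ is nondecreasing in each coordinate of $A$;
\item[(c)] $D(x;x',B)\ge D(x';x,B)$ whenever $x\ge x'$.
\end{itemize}

\begin{lemma}\label{lem:class}
Provided the expectations are finite, $\cV$ is preserved by each of the following operations: replacing $F(z)$ by $F(z\vee\ell)$ for an integer $\ell$; regeneration with any law on $\Z$; and replacing $F(z)$ by $\E F(z-\chi)$, where $\chi$ is the greedy service for $z$.
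\end{lemma}
\begin{IEEEproof}
After the first operation the increment is $1_{\{x\ge\ell\}}D(x;A\vee\ell)$, which inherits (a)--(c). After the second it is $\delta\,\E D(x;A')$, where $A'$ is $A$ after regeneration. Properties (a) and (b) are clear. For (c), use (c) if the second coordinate is kept, and (a) if it is replaced.

For the third operation, tie-breaking is irrelevant because $F$ is symmetric. Rank agent $1$ as though its value were $x+\frac12$. This is a greedy ranking for both $(x,A)$ and $(x+1,A)$, so the new increment is
\begin{equation}\label{eq:tag}
\E\,D(x-\chi_1;A-\chi_{-1})\ge0 .
\end{equation}
We make each comparison with the partition and the B2D receipts held fixed.

For (a), raise $x$ to $x+1$. Agent $1$ overtakes exactly the agents of value $x+1$. If $\chi$ is unchanged, apply (a). Otherwise agent $1$ takes the service from one such agent, and the term in \eqref{eq:tag} changes from $D(x;x,B)$ to $D(x;x+1,B)$. Apply (b).

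For (b), raise agent $j$ from $t$ to $t+1$. Rank it first among the agents of value $t$ beforehand, and last among those of value $t+1$ afterwards. The ranking changes only if $t=x$, in which case the adjacent agents $1$ and $j$ are interchanged. If $\chi$ is unchanged, apply (b). Otherwise the service passes from $1$ to $j$, and the term changes from $D(x-1;x,B)$ to $D(x;x,B)$. Apply (a).

For (c), let $x>x'$. In the state $(x,x',B)$, rank each of agents $1$ and $2$ first among the agents of its value. This one ranking computes the increments in both coordinates. Since $x-\chi_1\ge x'-\chi_2$, we can apply (c).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:opt}]
Fix a horizon $K$ and a phase $\phi\in[0,1)$, and put $z_i[k]=\lceil d_i[k]-k\eta-\phi\rceil$. In one frame, $z$ is replaced by $(z-\chi)\vee\lceil-(k+1)\eta-\phi\rceil$ and then regenerated. A greedy ranking for $d$ is also one for $z$. Let
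\[
F_K^\phi(z)=\sum_i\ \sum_{j\in\Z,\ j<z_i}c'(j+K\eta+\phi).
\]
Then $F^\phi_K\in\cV$ and $\int_0^1F_K^\phi(z[K])\,d\phi=C(d[K])$. By Lemma~\ref{lem:class}, the functions $F_k^\phi(z)=\E[F_K^\phi(z[K])\mid z[k]=z]$ for the greedy rule all lie in $\cV$. So does the function $\tilde F^\phi$ obtained from $F_1^\phi$ by regeneration and truncation. Moreover,
\[
V_K(d)=\int_0^1F_0^\phi(\lceil d-\phi\rceil)\,d\phi,\qquad
QV_{K-1}(y)=\int_0^1\tilde F^\phi(\lceil d-\phi\rceil-\chi)\,d\phi .
\]
By (a), serving an additional agent does not increase $\tilde F^\phi(z-\chi)$. By (c), neither does moving the service from $j$ to an unserved agent $i$ with $z_i\ge z_j$. By Lemma~\ref{lem:feas}, such moves lead from any feasible set to the greedy set. This proves 1), and 2) follows by induction on $k$.

Finally, the three increment formulas in the proof of Lemma~\ref{lem:class} show that the increment of $F_0^\phi$ at $x$ lies between $0$ and $\delta^Kc'(x+K\eta+\phi)$. Summing over $x$ and integrating over $\phi$ gives 3).
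\end{IEEEproof}

In particular, the greedy rule attains the discounted objective (1) of \cite{Li16} for every finite $J$.

\subsection*{Transfer}

\textit{Finite system.} Let $P$ be the transition operator of the deficits under the greedy rule. By Theorem~\ref{thm:opt},
\[
W(d)=\sum_{k\ge0}[V_k(d)-V_k(0)]
\]
is finite, symmetric and nondecreasing, and has growth of order at most $q$. The greedy outcome minimizes $QW$, and
\begin{equation}\label{eq:poisson}
W=C+PW-g,\qquad g=PW(0).
\end{equation}

Fix an agent $i$. Let $y^-$ be the outcome of the other $n-1$ agents when $i$ takes no part and its mates run the greedy rule among themselves. Let $Q^-$ be regeneration of these agents, and let $P^-F=\E\,Q^-F(y^-)$. Put $\bar W(d_{-i})=\int W(z,d_{-i})\Psi(dz)$ and $C_{-i}=\sum_{j\ne i}c(d_j)$, and define
\begin{align}
h&=\sum_{k\ge0}(\delta P^-)^k\big[C_{-i}-g+(1-\delta)P^-\bar W\big],\notag\\
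H&=Q^-\big[\delta h+(1-\delta)\bar W\big].\label{eq:H}
\end{align}
The series converges, because after $k$ frames each deficit is at most $k$ plus an initial deficit or a draw from $\Psi$. By construction,
\begin{equation}\label{eq:h}
h=C_{-i}-g+\E H(y^-).
\end{equation}
The \emph{finite transfer} is
\begin{equation}\label{eq:pfin}
p_i=H(y^-)-H(y_{-i}),
\end{equation}
where $y_{-i}$ is computed from the others' reports and the transmissions actually made. Since $H$ is symmetric, the other clusters enter only through the current histogram of their outcomes. No identities or past frames are used.

\textit{Mean field.} Let the belief $\rho$ have a finite $q$th moment, and put $s(x)=S'(\rho((x,\infty)))$. Set $\lambda=0$ on $(-\infty,0)$, and for $x\ge0$ let $\lambda$ solve
\begin{equation}\label{eq:lambda}
\lambda(x)=c'(x)+\delta\big[(1-s(x))\lambda(x+\eta)+s(x)\lambda(x+\eta-1)\big].
\end{equation}
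We take the limit of the iterates started from zero, which increase and are bounded by $\sum_k\delta^kc'(x+k)$. Each iterate satisfies $\lambda(x+1)\ge\lambda(x)\ge0$ on $\R$. Indeed, for $x\ge0$, the bracket in \eqref{eq:lambda} at $x+1$ exceeds the bracket at $x$ by
\[
(1-s(x+1))[\lambda(x+1+\eta)-\lambda(x+\eta)]+s(x)[\lambda(x+\eta)-\lambda(x+\eta-1)].
\]
Put $u(x)=\int_0^x\lambda$ and $b(x)=\delta\int_{x+\eta-1}^{x+\eta}\lambda$. Then $b$ is non-negative and nondecreasing, and $\delta u(y_i)=\delta u(d_i+\eta)-b(d_i)\chi_i$. The \emph{local transfer} is
\begin{equation}\label{eq:ploc}
p_i=\sum_{\text{mates }j}b(d_j)(\chi_j-\chi_j^-),
\end{equation}
where $\chi_j^-$ is the service of $j$ without $i$. Again the mates' reports and the actual transmissions are used. Thus an agent is paid $b(d_j)$ for each mate $j$ that decodes because of it.

\section{Properties of the Mechanism}\label{sec:prop}

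\subsection{Truth-telling}

\begin{definition}
Truth-telling is an \emph{ex post equilibrium} if, after every history and in every state, it minimizes an agent's expected remaining net cost when the others tell the truth. The agent may know the whole history and the current deficits, partition and B2D receipts.
\end{definition}

Such an equilibrium is sequentially rational under any beliefs about the current state.

\begin{theorem}\label{thm:finite}
For every $J\ge1$, truth-telling is an ex post equilibrium under the greedy rule and the transfers \eqref{eq:pfin}.
\end{theorem}
\begin{IEEEproof}
Put $U(d)=W(d)-h(d_{-i})$. Conditioning on whether $i$ stays gives
\[
QW(y)=\delta Q^-[W(y_i,\cdot)](y_{-i})+(1-\delta)Q^-\bar W(y_{-i}).
\]
Hence, by \eqref{eq:H},
\begin{equation}\label{eq:cont}
\delta Q^-[U(y_i,\cdot)](y_{-i})=QW(y)-H(y_{-i}).
\end{equation}
With continuation cost $U$, the net cost of agent $i$ is therefore $c(d_i)+QW(y)-H(y^-)$. Its action does not affect $y^-$. Whatever it reports or withholds, the transmissions actually made form a feasible allocation. So truth-telling minimizes this expression, by Theorem~\ref{thm:opt}.

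By \eqref{eq:poisson} and \eqref{eq:h}, the mean of the minimum is
\[
c(d_i)+PW-\E H(y^-)=W-h=U .
\]
Thus $U$ solves the agent's Bellman equation. Iterate this equation for $k$ frames. Under every strategy the remainder is $O(\delta^kk^q)$, by the growth bound stated after \eqref{eq:H}. Letting $k\to\infty$ proves the claim.
\end{IEEEproof}

\begin{theorem}\label{thm:local}
In the mean field model with belief $\rho$ and transfers \eqref{eq:ploc}, truth-telling is optimal in every frame. This holds whatever the current mates report, provided they transmit as assigned.
\end{theorem}
\begin{IEEEproof}
Treat the mates' reports as their states, and let $d_i=x$. Then
\[
c(x)-p_i+\delta u(y_i)=c(x)+\delta u(x+\eta)-\sum_jb(d_j)\chi_j+\sum_{j\ne i}b(d_j)\chi_j^- .
\]
Since $b$ is non-negative and nondecreasing, the greedy rule, and hence truth-telling, minimizes the right side.

Let $B_t$ be the number of mates with deficit above $t$, and let $R^-$ be the analogue of $R$ for a cluster of size $M-1$. Write $b(d)=b(0)+\int_0^db'$. Averaged over the B2D receipts, the minimum equals a constant plus
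\begin{equation}\label{eq:stage}
c(x)+\delta u(x+\eta)-\int_0^\infty\big[R(B_t+1_{\{x>t\}})-R^-(B_t)\big]b'(t)\,dt .
\end{equation}
Under the belief, $B_t\sim\mathrm{Bin}(M-1,\rho((t,\infty)))$. The mean of \eqref{eq:stage} is locally absolutely continuous in $x$. By \eqref{eq:lambda}, its derivative is almost everywhere
\[
c'(x)+\delta\lambda(x+\eta)-s(x)b'(x)=\lambda(x).
\]
So this mean is $u(x)$ plus a constant, and $u$ plus a suitable constant solves the Bellman equation. Conclude as in Theorem~\ref{thm:finite}.
\end{IEEEproof}

\subsection{Nature of transfers}

\begin{lemma}
In both mechanisms, the transfers are non-negative under truth-telling. No agent gains by sitting out a frame and overhearing its mates' broadcasts.
\end{lemma}
\begin{IEEEproof}
Let $m^-$ be the value of $m$ without $i$. The formula for $m$ shows that $m\ge m^-$, and that $m\ge m^-+1$ if $i\in\cS$ and $m^-\ge1$. With a common tie-breaking order, therefore, $\chi_j\ge\chi_j^-$ for all $j\ne i$. This settles \eqref{eq:ploc}.

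In a cluster, the $l$th largest eligible deficit $x$ becomes $(x+\eta-1_{\{l\le m\}})^+$. Order statistics are monotone, so $P^-$ preserves the class of symmetric nondecreasing functions. Hence $h$ and $H$ belong to this class, and \eqref{eq:pfin} is non-negative.

Sitting out produces a feasible allocation for which both transfer formulas vanish. It is therefore covered by the minimizations in Theorems~\ref{thm:finite} and~\ref{thm:local}.
\end{IEEEproof}

\subsection{Limits of local transfers}

Call a transfer rule \emph{cluster-local} if it is a fixed, anonymous, measurable function of the current reports and transmissions in the agent's cluster, bounded by a polynomial in the reports. The next result shows that the histogram in \eqref{eq:pfin} cannot simply be dispensed with.

\begin{theorem}\label{thm:imp}
Let $M=N=2$, $T=1$, $e_i\equiv1$, $\eta=1$ and $c(x)=x^2$, and let $\Psi$ be uniform on $[1,2]$. For every $J\ge2$ and all sufficiently small $\delta>0$, no cluster-local transfer rule makes truth-telling an ex post equilibrium under the greedy rule.
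\end{theorem}
\begin{IEEEproof}
In each pair, the larger deficit wins and is unchanged, and the loser's deficit grows by one. Suppose such a rule exists, and let $U(d)$ be the truthful net cost of agent $1$.

First we relate $U$ to $W$. Let $L_k$ be the number of its first $k$ frames that agent $1$ loses, given that it starts at $x'$ and stays. An agent at $x$ can imitate one at $x'$, so
\[
U(x,d_{-1})-U(x',d_{-1})\le\sum_k\delta^k\,\E\big[(x+L_k)^2-(x'+L_k)^2\big].
\]
By Theorem~\ref{thm:opt}, the same inequality holds for $W$, since a policy can treat $x$ as $x'$ until agent $1$ leaves. After subtracting $x^2/(1-\delta)$, the two functions of $x$ thus have a common bounded supergradient at every point. They are concave and Lipschitz, and differ by a constant. So $U=W-h(d_{-1})$ for some symmetric function $h$. Define $H$ from this $h$ by \eqref{eq:H}. Then \eqref{eq:cont} holds.

Next, let the mate have deficit $x\ge1$. All reports above $x$ give the same outcome, so they must earn the same transfer $p^+(x)$. Likewise, all reports below $x$ earn the same transfer $p^-(x)$. Let $d_1$ tend to $x$ from either side. Since $QW$ is symmetric and continuous in each coordinate, the two incentive constraints give
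\[
H(x+1,r)-H(x,r)=p^-(x)-p^+(x)=:\pi(x)
\]
for every outcome $r$ of the other clusters. Every $r\in[1,\infty)^{n-2}$ is such an outcome.

Now take $d_1$ larger than all other deficits, and take $d_{-1}\in[1,\infty)^{n-1}$. By \eqref{eq:poisson} and \eqref{eq:cont},
\[
h(d_{-1})=C_{-1}-g+\E\big[p^+(d_{\rm mate})+H(y_{-1})\big],\qquad
H(y_{-1})=H(d_{-1})+\sum_{\text{losers }j}\pi(d_j).
\]
So $h-H$ is a sum of functions of at most two coordinates. Let $\Delta$ be the mixed unit difference in coordinates $2,3,4$. Then $\Delta H=0$, and hence $\Delta h=0$, on $[1,\infty)^{n-1}$. Apply $\Delta$ to \eqref{eq:H}. It follows that an average of $\Delta W$ vanishes, taken over states with $d_2=d_3=d_4=10$ and all other deficits in $[1,2]$. We show that, uniformly over these states,
\begin{equation}\label{eq:third}
\Delta W=-\frac{6\delta^3}{(n-1)^2}+O(\delta^4),
\end{equation}
which is a contradiction for small $\delta$.

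By Theorem~\ref{thm:opt}, the terms $\Delta V_k$ with $k\ge4$ contribute $O(\delta^4)$. For $k\le3$, only agents $3$ and $4$ can outrank agent $2$. As in \eqref{eq:tag}, raising $d_2$ by one raises $V_k$ by $\delta^k\E[2(10+L_k)+1]$, where $L_k$ now counts the losses of agent $2$, who stays and wins all ties. Let $\ell_j(a,a')$ be its probability of losing frame $j$ when $d_3=10+a$ and $d_4=10+a'$, with $a,a'\in\{0,1\}$. Then $\ell_0=(a+a')/(n-1)$ has zero mixed difference, and $\ell_2=O(\delta^2)$.

The probability $\ell_1$ is $\delta/(n-1)$ times the mean number of agents strictly above agent $2$ in the outcome of frame $0$. If frame $0$ pairs $\{2,3\}$, $\{2,4\}$ or $\{3,4\}$, this number is, respectively,
\[
(1-a)(1+a'),\qquad(1-a')(1+a),\qquad1+a+a'-aa' .
\]
Otherwise it is $a+a'$. Each of the three pairings has probability $1/(n-1)$ and mixed difference $-1$. So $\ell_1$ has mixed difference $-3\delta/(n-1)^2$. Hence $\Delta V_0=\Delta V_1=0$, $\Delta V_2=-6\delta^3/(n-1)^2$ and $\Delta V_3=O(\delta^4)$, proving \eqref{eq:third}.
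\end{IEEEproof}

\section{Mean Field Equilibrium}\label{sec:mfe}

\subsection{Evolution of the deficit distribution}

We identify a law $\rho$ on $[0,\infty)$ with its tail $G(x)=\rho((x,\infty))$, so $G=1$ on $(-\infty,0)$. Suppose that the deficits in a cluster are i.i.d.\ with tail $G$. A given member is served and has deficit above $t$ with probability $S(G(t))$. Its outcome exceeds $x\ge0$ exactly when its deficit exceeds $x-\eta$, unless it is served and its deficit is at most $x-\eta+1$. The next tail is therefore
\begin{equation}\label{eq:Phi}
\Phi G(x)=\delta\big[G(x-\eta)-S(G(x-\eta))+S(G(x-\eta+1))\big]+(1-\delta)\Psi((x,\infty)),\quad x\ge0 .
\end{equation}
By \eqref{eq:S}, $\Phi$ preserves the pointwise order. We write $G_k=\Phi^kG_0$.

\begin{definition}
An \emph{MFE distribution} is a solution of $G=\Phi G$. Together with truth-telling that is optimal under this belief, it forms an MFE.
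\end{definition}

For $\delta<1$, the deficit of an agent facing a fixed belief has a unique stationary law, because it regenerates. Our definition is then that of \cite{Li16}. The stationary law is dominated by a draw from $\Psi$ plus a geometric age. It thus has a finite $q$th moment if $\Psi$ does, and Theorem~\ref{thm:local} supplies the optimality of truth-telling. For $\delta=1$ we make assertions about distributions only.

\subsection{Propagation of errors}

Let $X_0,X_1,\dots$ be any tails. Define the errors $\xi_0=X_0-G_0$ and $\xi_{k+1}=X_{k+1}-\Phi X_k$, which vanish on $(-\infty,0)$. Let $\sigma_k(t)\in[0,1]$ be the slope of the chord of $S$ between $G_k(t)$ and $X_k(t)$, or the derivative if these coincide.

Consider a walk that moves at time $k$ from $t\ge0$ to $t+\eta-1$ with probability $\sigma_k(t)$, and to $t+\eta$ otherwise. It is killed when it becomes negative. Let $\omega_{k,l}(t,x)$ be the probability that it is alive at $x$ at time $k$, having started from $t$ at time $k-l$. Set $\omega_{k,l}(t,x)=0$ for $t<0$.

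\begin{lemma}\label{lem:prop}
For $x\ge0$,
\begin{equation}\label{eq:prop}
X_k(x)-G_k(x)=\sum_{l=0}^k\delta^l\sum_{j=0}^l\omega_{k,l}(x-l\eta+j,x)\,\xi_{k-l}(x-l\eta+j).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $Z_k=X_k-G_k$ and $t=x-\eta$. By \eqref{eq:Phi},
\[
Z_{k+1}(x)=\delta\big[(1-\sigma_k(t))Z_k(t)+\sigma_k(t+1)Z_k(t+1)\big]+\xi_{k+1}(x).
\]
The bracket is the forward equation of the killed walk. Iterating gives \eqref{eq:prop}.
\end{IEEEproof}

\section{Existence and Uniqueness of the MFE}\label{sec:exist}

We say that \emph{condition (U)} holds if $\eta<\mu$, and both $\Psi$ and $G_0$ have a finite exponential moment. Under (U), the constants $C,\alpha>0$ and $\gamma\in(0,1)$ below may depend on $M,N,T,\zeta,\eta,\Psi$ and $G_0$. They do not depend on $\delta$, $J$, $k$ or $x$.

\begin{theorem}\label{thm:mfe}
\begin{enumerate}
\item If $\delta<1$, then for every $\Psi$ there is exactly one MFE distribution $G^*$. For every $G_0$, we have $\sup_x|G_k(x)-G^*(x)|\le(k+1)\delta^k$.
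\item If $\delta=1$ and $\eta<1$, an MFE distribution exists if and only if $\eta<\mu$. It is then unique.
\item Under (U), $|G_k(x)-G^*(x)|\le C\gamma^ke^{-\alpha x}$ for all $\delta\in[0,1]$ and $x\ge0$.
\end{enumerate}
\end{theorem}

\subsection*{Steps of the Proof}

Let $G_k^J(x)=\frac1n\#\{i:d_i[k]>x\}$ be the empirical tail of the finite system under the greedy rule, started from i.i.d.\ deficits with tail $G_0$.

\begin{lemma}\label{lem:tail}
Under (U), there are $A\ge1$ and $\theta>0$, independent of $\delta,J,k$, such that $G_k(x)$ and $\E G_k^J(x)$ are at most $Ae^{-\theta x}$.
\end{lemma}
\begin{IEEEproof}
Put $\beta(\theta,\sigma)=e^{\theta\eta}(1-\sigma+\sigma e^{-\theta})$. For $\sigma>\eta$, this is less than one for small $\theta>0$. Fix such a $\theta$ for $\sigma=\mu$, small enough that the exponential moments of $\Psi$ and $G_0$ are finite, and write $\beta=\beta(\theta,\mu)$.

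Let $d$ and $\chi$ be the deficit and service of a given agent, in either system. By symmetry and $R(j)\ge\mu j$, we have $\pr(\chi=1,d>x)\ge\mu\,\pr(d>x)$ for all real $x$. Hence $\E[\chi e^{\theta d}]\ge\mu\,\E e^{\theta d}$, and
\[
\E e^{\theta(d+\eta-\chi)^+}\le1+\beta\,\E e^{\theta d}.
\]
By induction, $\E e^{\theta d[k]}$ never exceeds the largest of $1/(1-\beta)$ and the two exponential moments. Apply Markov's inequality.
\end{IEEEproof}

The next lemma replaces the contraction due to churn by absorption of the walk at zero.

\begin{lemma}\label{lem:walk}
Under (U), there are $C$, $\gamma<1$ and $\alpha\in(0,\theta/2)$ such that, for every sequence $(X_k)$ and every $\delta\in[0,1]$,
\[
\delta^l\omega_{k,l}(t,x)\le C\gamma^le^{\alpha(t-x)} .
\]
\end{lemma}
\begin{IEEEproof}
Fix $\sigma_1\in(\eta,\mu)$, and choose $\alpha<\min\{\theta/2,1/2\}$ with $\beta_1=\beta(\alpha,\sigma_1)<1$. The walk moves at most one unit per step. So for $\delta\le1/2$ the claim holds with $C=1$ and $\gamma=e^\alpha/2$. Assume from now on that $\delta>1/2$.

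For $v<1$, put $\psi(v)=(\mu-S(v))/(1-v)$. By \eqref{eq:S}, $\psi$ is positive, continuous and nonincreasing, with $\psi(0)=\mu$. Concavity of $S$ gives $\sigma_k(t)\ge\psi(G_k(t))$ whenever $G_k(t)<1$, \emph{whatever $X_k$ is}. By Lemma~\ref{lem:tail}, there is an $x_0$ such that $G_k(x_0)\le1/2$ for all $k$, and $\sigma_k(t)\ge\sigma_1$ for all $t\ge x_0$.

If $1-G_k(x)\ge v>0$, then the served mass at or below $x$ is at least $\mu-S(1-v)$. Hence
\[
1-G_{k+1}((x+\eta-1)^+)\ge\tfrac12[\mu-S(1-v)]>0 .
\]
Apply this $k_0=\lceil x_0/(1-\eta)\rceil$ times, starting from $x_0$. It bounds $1-G_k(0)$ away from zero, uniformly over $k\ge k_0$. So there is a $\sigma_0>0$ with $\sigma_k(t)\ge\sigma_0$ for all $t\ge0$ and $k\ge k_0$.

Choose $\kappa>0$ with $\sigma_0e^{\kappa(1-\eta)}\ge2$, and put $B=e^{(\alpha+\kappa)(x_0+1)}$. Define
\[
w(t)=e^{\alpha t}+B\big(1-e^{-\kappa(t+1)}\big),\qquad t\ge-1 .
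\]
This function is positive, and $e^{\alpha t}\le w(t)\le(1+B)e^{\alpha t}$ for $t\ge0$.

Consider one step from $t\ge0$ at a time $k\ge k_0$. The mean of the second term of $w$ falls by at least $Be^{-\kappa(t+1)}$. The mean of the first term is at most $\beta_1e^{\alpha t}$ if $t\ge x_0$, and at most $e^{\alpha(t+1)}$ in any case. By the choice of $B$, the mean of $w$ thus falls by at least $(1-\beta_1)e^{\alpha t}$ for every $t\ge0$. It is therefore at most $\gamma w(t)$, where $\gamma=1-(1-\beta_1)/(1+B)$. Killing can only lower it.

Each of the first $k_0$ steps multiplies the mean of $w$ by at most $(1+B)e^\alpha$. Hence $\omega_{k,l}(t,x)w(x)\le C\gamma^lw(t)$, which gives the claim.
\end{IEEEproof}

The points $x-l\eta+j$ in \eqref{eq:prop} are spaced one unit apart. So Lemmas~\ref{lem:prop} and~\ref{lem:walk} give two estimates, valid for $t,x\ge0$. Here $\|\cdot\|$ is the absolute value, or the $L^2$ norm if the $X_k$ are random.
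\begin{align}
\delta<1,\ \ \|\xi_k(t)\|\le\varepsilon\ \ \forall k,t&\quad\Longrightarrow\quad\|X_k(x)-G_k(x)\|\le\frac{\varepsilon}{(1-\delta)^2},\label{eq:E1}\\
\text{(U)},\ \ \alpha'>\alpha,\ \ \|\xi_k(t)\|\le\varepsilon e^{-\alpha't}\ \ \forall k,t&\quad\Longrightarrow\quad\|X_k(x)-G_k(x)\|\le C_{\alpha'}\,\varepsilon e^{-\alpha x}.\label{eq:E2}
\end{align}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:mfe}]
For 1), apply \eqref{eq:prop} with $X_k=\Phi^kX_0$. This gives
\[
\|\Phi^kX_0-\Phi^kG_0\|_\infty\le(k+1)\delta^k\|X_0-G_0\|_\infty .
\]
Tails form a complete space under the uniform norm, and a power of $\Phi$ is a strict contraction. Banach's theorem gives 1).

Under (U), apply \eqref{eq:prop} with $X_k=G_{k+1}$. Only $\xi_0$ is nonzero, so Lemmas~\ref{lem:tail} and~\ref{lem:walk} give $|G_{k+1}(x)-G_k(x)|\le C\gamma^ke^{-\alpha x}$. Hence $G_k$ converges at this rate to a fixed point. This proves existence in 2) when $\eta<\mu$, and it proves 3) once uniqueness is known.

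Now let $\delta=1$ and $\eta<1$, and let $G$ be any fixed point. Integrate $G=\Phi G$ over $[0,L]$ and let $L\to\infty$. The integrals telescope, leaving
\begin{equation}\label{eq:flux}
\int_0^{1-\eta}S(G(t))\,dt=\eta(1-\mu).
\end{equation}
Since $S\le\mu$, this forces $\eta\le\mu$. In particular $\mu>0$, so $S$ is strictly increasing.

We claim that two solutions $G\ge\tilde G$ of the fixed point equation that both satisfy \eqref{eq:flux} must coincide. By right continuity they agree on $[0,1-\eta)$. Suppose they agree at $x\ge0$. By \eqref{eq:Phi}, $G(x)-\tilde G(x)$ is a sum of two non-negative terms, one of which is $S(G(x+1-\eta))-S(\tilde G(x+1-\eta))$. So they also agree at $x+1-\eta$, and the claim follows by induction.

If $\eta=\mu$, the constant function $1$ satisfies the fixed point equation and \eqref{eq:flux}. The argument just given then shows $G\equiv1$, which is not a tail. If $\eta<\mu$, let $G^*$ be the limit of the iterates started from the point mass at zero. Every fixed point dominates $G^*$ by monotonicity, and hence equals $G^*$.
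\end{IEEEproof}

\section{Passage to the Mean Field Limit}\label{sec:limit}

For $0<\delta<1$, Theorem~\ref{thm:finite} makes $G_k^J$ the empirical tail along an exact equilibrium of the finite game. Its mean $\E G_k^J$ is the tail of the deficit of a single agent.

\begin{theorem}\label{thm:limit}
The following hold for all $J\ge1$, $k\ge0$ and $x\ge0$.
\begin{enumerate}
\item If $\delta<1$, then for arbitrary $\Psi$ and $G_0$,
\[
\|G_k^J(x)-G_k(x)\|_{L^2}\le\frac{4}{(1-\delta)^2\sqrt J},\qquad
|\E G_k^J(x)-G_k(x)|\le\frac{16M}{(1-\delta)^6J}.
\]
\item Under (U), uniformly over $\delta\in[0,1]$,
\[
\|G_k^J(x)-G_k(x)\|_{L^2}\le\frac{Ce^{-\alpha x}}{\sqrt J},\qquad
|\E G_k^J(x)-G_k(x)|\le\frac{Ce^{-\alpha x}}{J}.
\]
\end{enumerate}
Neither order in $J$ can be improved in general.
\end{theorem}
\begin{IEEEproof}
Condition on $d[k]$, fix a level $t$, and put $v=G_k^J(t)$. Let $n_j$ be the number of agents above $t$ in cluster $j$, and let $Y_j\le n_j$ be the number of these that are served. Put $Y(t)=\frac1n\sum_jY_j$. Given the partition, the $Y_j$ are independent with means $R(n_j)$.

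Couple $M$ draws without replacement to $M$ draws with replacement, by redrawing repeats. The $l$th draws differ with probability $(l-1)/n$, and on that event each is uniformly distributed. So $n_j$ differs in mean from a $\mathrm{Bin}(M,v)$ variable by at most $M(M-1)v/n$. Since $R$ is $1$-Lipschitz,
\begin{equation}\label{eq:mean}
|\E[Y(t)\mid d[k]]-S(v)|\le v/J .
\end{equation}
For distinct clusters $j$ and $j'$, the conditional law of $n_{j'}$ decreases stochastically in $n_j$. As $R$ is nondecreasing, $\mathrm{Cov}(Y_j,Y_{j'})\le0$. The conditional variance of $Y(t)$ is therefore at most $n^{-2}\sum_jM\E n_j=v/J$. Combining the two bounds,
\[
\E\big[(Y(t)-S(v))^2\mid d[k]\big]\le2v/J .
\]

The empirical tail of the outcome at $x$ is $G_k^J(x-\eta)-Y(x-\eta)+Y(x-\eta+1)$. Given the outcome, $G_{k+1}^J(x)$ is an average of $n$ independent indicators. Thus, for $X_k=G_k^J$,
\[
\|\xi_{k+1}(x)\|_{L^2}\le2\sqrt{\frac{2\,\E G_k^J(x-\eta)}{J}}+\sqrt{\frac{\E G_{k+1}^J(x)}{n}},\qquad
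\|\xi_0(x)\|_{L^2}\le\sqrt{\frac{G_0(x)}{n}} .
\]
These quantities are at most $4/\sqrt J$. Under (U) they are at most $Ce^{-\theta x/2}/\sqrt J$, by Lemma~\ref{lem:tail}. Now \eqref{eq:E1} and \eqref{eq:E2} give both $L^2$ bounds.

Next take $X_k=\E G_k^J$, so that $\xi_0=0$. By \eqref{eq:mean}, Taylor's theorem and \eqref{eq:S},
\[
|\E Y(t)-S(X_k(t))|\le\frac{X_k(t)}{J}+\frac{M-1}{2}\,\mathrm{Var}\,G_k^J(t).
\]
The error $|\xi_{k+1}(x)|$ is at most the sum of this bound at $t=x-\eta$ and at $t=x-\eta+1$. By the $L^2$ bounds, it is at most $16M/((1-\delta)^4J)$ in case 1), and at most $Ce^{-2\alpha x}/J$ in case 2). A second application of \eqref{eq:E1} and \eqref{eq:E2} gives the remaining bounds.

For optimality, take $M=N=2$, $T=1$, $e_i\equiv1$, $\eta=1/4$ and $0<\delta<1$. Let all initial and newcomer deficits be zero. Then $\mu=1/2$, so (U) holds. Exactly one agent in each pair is served, so $nG_1^J(0)\sim\mathrm{Bin}(J,\delta)$. The standard deviation of $G_1^J(0)$ is thus $\frac12\sqrt{\delta(1-\delta)/J}$.

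An agent exceeds $1/4$ at time $2$ exactly when it and its mate are both at $1/4$ at time $1$, it loses the tie, and it stays. Hence
\[
\E G_2^J(1/4)=\frac\delta2\cdot\frac{\delta^2J(J-1)}{2J(2J-1)},\qquad G_2(1/4)=\frac{\delta^3}{8}.
\]
These differ by $\delta^3/(8(2J-1))$.
\end{IEEEproof}

By Theorems~\ref{thm:mfe} and~\ref{thm:limit}, $G_k^J(x)\to G^*(x)$ in $L^2$ as $J$ and $k$ tend to infinity, in either order or together. For $\delta<1$, all agents regenerate simultaneously with positive probability, so the finite chain converges in total variation to a unique stationary law. The bounds of Theorem~\ref{thm:limit} hold for that law, with $G^*$ in place of $G_k$. Under (U), integrating over $x$ gives the same rates in the Wasserstein distance $W_1$.

Finally, we bound the loss of truthfulness when the local transfers are used in the finite system.

\begin{corollary}\label{cor:eps}
Let $c$ be $L$-Lipschitz. Start the finite system from i.i.d.\ deficits with tail $G^*$, and use the transfers \eqref{eq:ploc} with belief $G^*$. An agent that deviates from any given frame onwards, even with full information, gains at most
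\[
\frac{12ML}{(1-\delta)^4\sqrt J}
\]
in expectation.
\end{corollary}
\begin{IEEEproof}
Condition on the deviating agent staying, and weight its $k$th subsequent frame by $\delta^k$. In each frame, the deviation and the conditioning alter at most $M$ deficits. So $\|\xi_k(t)\|_{L^2}\le5/\sqrt J$. By \eqref{eq:E1}, under every strategy,
\[
\E|G_k^J(t)-G^*(t)|\le\frac{5}{(1-\delta)^2\sqrt J}.
\]
Given the deficits, let $\varepsilon_k$ be the mean of \eqref{eq:stage} over the actual mates, minus its mean under the belief. The bracket in \eqref{eq:stage} is $1$-Lipschitz in $B_t$. Each mate can be coupled to an independent uniform draw from the whole population, with failure probability at most $1/J$. Since $b\le L/(1-\delta)$,
\[
\E|\varepsilon_k|\le M\int_0^\infty\Big(\E|G_k^J(t)-G^*(t)|+\frac1J\Big)b'(t)\,dt\le\frac{6ML}{(1-\delta)^3\sqrt J}.
\]
Iterate the Bellman inequality from the proof of Theorem~\ref{thm:local}. The cost of any strategy is at least the mean field value plus the discounted sum of its $\E\varepsilon_k$, with equality for truth-telling. Subtracting the two gives the bound.
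\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

The greedy D2D allocation is exactly optimal for any number of clusters, and can be implemented truthfully without identities or history. The resulting equilibria converge to a unique MFE, with errors that are uniform in time and of optimal order in $J$. Below capacity, these errors do not grow as churn vanishes.

Some questions remain. As in \cite{Li16}, the transfers require a subsidy. We have not treated lossy D2D links, or optimized the powers of $1-\delta$ in our bounds. Theorem~\ref{thm:imp} concerns ex post equilibrium with real-valued deficits, and does not decide whether cluster-local transfers can be exactly truthful in the weaker Bayesian sense.

\end{document}
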